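\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{{\mathcal F}}
\newcommand{\gc}{{\mathcal G}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ac}{{\mathcal A}}
\newcommand{\rc}{{\mathcal R}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{introlem}{Lemma \ref{l:finite}(a)}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

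\title{Redundancy for arbitrary frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanning set of a finite dimensional space contains a basis, but a frame for an infinite dimensional Hilbert space need not contain a Riesz basis. We show that it always nearly does. Every frame contains a subframe which becomes a Riesz sequence when an arbitrarily sparse set is deleted: one element out of each of any prescribed blocks of size $m$ is enough, and both lower bounds have the optimal order $m^{-2}$. No localization and no structure on the index set are assumed. We also show that every frame with norms bounded below contains a subframe which is the union of two Riesz sequences. We then specialize to Gabor systems, wavelets and exponentials. The main tool is a dimension free estimate for a mixed determinant of two complementary projections. These results settle the problem of subframes with redundancy close to one: such subframes exist for every additive notion of redundancy that is at least one on frames and at most one on Riesz sequences. We characterize the classes of frames that carry such a notion. For the redundancy function of Balan and Landau, we show that such subframes always exist after rescaling, and need not exist without it.
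\end{abstract}

\section{Introduction}

In a finite dimensional space, the meaning of redundancy rests on one fact: every spanning set contains a basis. The basis is the part of the set that is needed, and what is left over is the redundant part. This paper determines how much of this fact survives for stable expansions in an infinite dimensional space.

Let $H\neq\{0\}$ be a separable Hilbert space. A countable family $\fc=\{f_i\}_{i\in I}$ is a {\em frame} for $H$ with bounds $0<A\le B$ if
\[
A\norm{h}^2\le\sum_{i\in I}|\ip{h}{f_i}|^2\le B\norm{h}^2\qquad(h\in H),
\]
and a {\em Bessel sequence} if the upper inequality holds. It is a {\em Riesz sequence} with bounds $A,B$ if
\[
A\norm{c}^2\le\Big\|\sum_{i\in I}c_if_i\Big\|^2\le B\norm{c}^2\qquad(c\in\ell^2(I)).
\]
A {\em Riesz basis} is both a frame and a Riesz sequence. For $J\subset I$ we write $\fc[J]=\{f_i\}_{i\in J}$, and we call $\fc[J]$ a {\em subframe} if it is a frame for all of $H$.

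The literal analogue of the finite dimensional fact is false. There are frames with norms bounded below that contain no Riesz basis \cite{Se,CC,Ve}. The substitute proposed in \cite{BCHL,BL,BCL} is to look for a numerical redundancy with the following property:

\begin{enumerate}
\item[${\bf P_1:}$] Every frame has subframes whose redundancy is as close to one as we please.
\end{enumerate}

In this work we prove a structure theorem which holds for all frames and does not refer to any particular definition of redundancy. Property $P_1$ is one of its consequences.

\subsection{Results: every frame nearly contains a Riesz basis}

Balan, Casazza and Landau \cite{BCL} proved $P_1$ for $\ell^1$-localized frames, and in particular for Gabor frames with window in $M^1(\R^d)$, with redundancy measured by density. Casazza and Pfander \cite{CP} found Riesz sequences of nearly critical density in localized systems. The solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS} made it possible to weaken the localization considerably. Bownik and van Velthoven \cite{BV1} obtained subframes of nearly critical density for all Gabor frames, for exponential frames, and for weakly localized reproducing kernels on doubling spaces with annular decay. In \cite{BV2} they thinned such subframes to Riesz sequences of nearly critical density. Bownik \cite{Bo} had shown earlier that a Parseval frame whose vectors all have norm close to one becomes a Riesz sequence when a sparse set is deleted.

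All of these density results rely on a geometry of the index set, and on some decay which allows dimensions to be counted in large balls. A general frame has neither. We therefore compare a subframe directly with a Riesz sequence inside it.

\begin{Definition}
A {\em bracket} in a frame $\fc$ is a pair $(R,J)$ with $R\subset J\subset I$ such that $\fc[R]$ is a Riesz sequence and $\fc[J]$ is a frame for $H$. It has {\em bound} $a>0$ if $a$ is a lower Riesz bound for $\fc[R]$ and a lower frame bound for $\fc[J]$. Its {\em gap} is $J\setminus R$.
\end{Definition}

A bracket with empty gap is a Riesz basis. Our first result says that the gap can always be made as sparse as we wish.

\begin{Theorem}\label{t:main}
Let $\fc=\{f_i\}_{i\in I}$ be a frame for $H$ with lower bound $A$, and let $I$ be partitioned in any way into blocks of at most $m$ elements. Then $\fc$ has a bracket with bound $A/(16m^2)$ whose gap contains at most one element of each block.
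\end{Theorem}

The order $m^{-2}$ is optimal, both for the frame bound and for the Riesz bound (Proposition \ref{p:sharp}). The gap can also be made negligible for any given self-adjoint operators with zero diagonal (Theorem \ref{t:general}). This leads to our second result.

\begin{Theorem}\label{t:two}
Every frame with norms bounded below contains a subframe which is the union of two Riesz sequences.

More precisely, let $\{f_i\}_{i\in I}$ be any frame of nonzero vectors with bounds $A,B$, let $u_i=f_i/\norm{f_i}$, and let $0<\eta<1$. There are disjoint sets $R,E\subset I$ such that $\{u_i\}_{i\in R\cup E}$ is a frame for $H$, $\{u_i\}_{i\in R}$ is a Riesz sequence, and $\{u_i\}_{i\in E}$ is a Riesz sequence with bounds $1-\eta$ and $1+\eta$. All bounds depend only on $\eta$ and $B/A$.
\end{Theorem}

By the examples quoted above, two cannot be replaced by one. For comparison, Feichtinger's conjecture, now a theorem \cite{CCLV,MSS}, splits the frame into finitely many Riesz sequences. Combined with the sparsification results of \cite{NOU,FS,Bo}, it gives a subframe made of a bounded but large number of them.

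The proofs rest on a statement about matrices. Here $G_X$ denotes the principal submatrix of $G$ indexed by $X$. In contrast to paving theorems, nothing is assumed about the diagonal.

\begin{introlem}[Finite dimensional splitting]
Let $0\le G\le1$ be an $n\times n$ matrix, and let $\{1,\dots,n\}$ be partitioned into blocks of at most $m$ elements. There is a partition $\{1,\dots,n\}=R\cup O\cup E$ such that $E$ meets each block at most once and
\[
G_R\ge\frac1{16m^2},\qquad G_O\le1-\frac1{16m^2}.
\]
\end{introlem}

\subsection{Consequences: Redundancy}

Call a collection $\cc$ of Bessel sequences in $H$ a {\em class} if each member has norms bounded below and $\cc$ is closed under subsequences and finite unions. Sequences are identified up to reindexing, and unions keep repetitions. A {\em redundancy} on $\cc$ is a function $\rho:\cc\to[0,\infty)$ with the other three properties requested in \cite{BCL}:

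\begin{enumerate}
\item[${\bf P_2:}$] $\rho\ge1$ on frames for $H$.
\item[${\bf P_3:}$] $\rho\le1$ on Riesz sequences.
\item[${\bf P_4:}$] $\rho(\fc_1\cup\fc_2)=\rho(\fc_1)+\rho(\fc_2)$.
\end{enumerate}

In \cite{BCL}, $P_3$ is imposed on Riesz bases only. We impose it on Riesz sequences, as in the classical density theorems, since otherwise nothing fixes the scale of $\rho$ on a class without Riesz bases. It turns out that $P_1$ follows from the other properties, and that there is a single obstruction to satisfying them.

\begin{Theorem}\label{t:class}
Let $\cc$ be a class.

1. Every redundancy $\rho$ on $\cc$ satisfies $P_1$. If $\fc\in\cc$ is a frame with lower bound $A$ and $m\in\N$, there is a bracket $(R,J)$ with bound $A/(16m^2)$ such that
\[
1-\frac{\rho(\fc)}m\le\rho(\fc[R])\le1\le\rho(\fc[J])\le1+\frac{\rho(\fc)}m .
\]

2. A function on $\cc$ satisfying $P_1$--$P_4$ exists if and only if, for every $k$, no union of $k$ Riesz sequences from $\cc$ contains $k+1$ disjoint frames for $H$.
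\end{Theorem}

The obstruction does occur, already for systems of wavelet type (Example \ref{e:paradox}). Thus no additive redundancy is defined on all frames.

If additivity is given up, there is the redundancy function of Balan and Landau \cite{BL}. Let $\dim H=\infty$, and let $I_1\subset I_2\subset\cdots$ be finite sets with union $I$. For a free ultrafilter $p$ on $\N$ put
\begin{equation}\label{e:red}
\rc(p;\fc)=\Big(\lim_{n\to p}\frac1{|I_n|}\sum_{i\in I_n}\ip{f_i}{\tilde f_i}\Big)^{-1},
\end{equation}
where $\{\tilde f_i\}$ is the canonical dual frame. For a frame indexed by $J\subset I$ one uses its own canonical dual and the sets $J\cap I_n$. Balan and Landau \cite[p.~673]{BL} asked whether $\rc$ satisfies $P_1$. In \cite{BV1} this is proved for the systems mentioned above and recorded as open in general. The answer is as follows.

\begin{Theorem}\label{t:BL}
Let $\eps>0$.

1. For every frame $\fc$ and every sequence $(I_n)$ there are $J\subset I$ and scalars $w_i>0$ such that $\{w_if_i\}_{i\in J}$ is a frame for $H$ with redundancy at most $1+\eps$ for all $p$.

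2. One may take all $w_i=1$ if the norms $\norm{f_i}$ are bounded below and
\begin{equation}\label{e:folner}
\sum_{i\in I_n}\sum_{j\notin I_n}|\ip{f_i}{f_j}|^2=o(|I_n|).
\end{equation}

3. In general the scalars are needed. For every $K$ there are a frame with norms bounded below and a sequence $(I_n)$ such that every subframe has redundancy at least $K$ for all $p$.
\end{Theorem}

\subsection{Organization}

Section \ref{s:2} fixes notation and lists the results we quote. Section \ref{s:3} contains three lemmas on determinants and stable polynomials. In Section \ref{s:4} we prove the splitting lemma, deduce Theorems \ref{t:main} and \ref{t:two}, and show that the order $m^{-2}$ is sharp. Section \ref{s:5} treats Gabor systems, wavelets and exponentials. Theorem \ref{t:class} is proved in Section \ref{s:6} and Theorem \ref{t:BL} in Section \ref{s:7}.

\section{Notation: frames and stable polynomials}\label{s:2}

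A scalar also denotes the corresponding multiple of the identity, $\one$ is the vector $(1,\dots,1)$, and $1_X$ is the coordinate projection onto $\ell^2(X)$. The Gram matrix of $\fc$ is $G=(\ip{f_j}{f_i})_{i,j}$, and the frame operator of $\fc[X]$ is $S_X=\sum_{i\in X}\ip{\cdot}{f_i}f_i$. We have $\norm{S_X}=\norm{G_X}$, and $\fc[X]$ has lower Riesz bound $a$ exactly when $G_X\ge a$. A frame is {\em Parseval} if $S_I=1$.

We quote three consequences of the solution of the Kadison--Singer problem. None of them is used for Theorems \ref{t:main} and \ref{t:general}.

\begin{enumerate}
\item[(F1)] A Bessel sequence with norms bounded below is a finite union of Riesz sequences \cite{CCLV,MSS}.
\item[(F2)] For such a sequence there is $r\in\N$ with the following property. From any family of disjoint sets of at least $r$ indices, one can choose one index in each set so that the chosen vectors form a Riesz sequence \cite[Theorem 2.1]{BoL}.
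\item[(F3)] There are absolute constants $A_0,B_0>0$ such that every continuous Parseval frame $\{g_x\}$ with $\norm{g_x}\le1$ has a sequence of samples $\{g_{x_k}\}$, possibly with repetitions, which is a frame with bounds $A_0,B_0$ (\cite{FS}; see also \cite[Corollary 7.7]{Bo}).
\end{enumerate}
A {\em continuous frame} is defined like a frame, with the sum replaced by an integral over a measure space.

A real polynomial in $z_1,\dots,z_n$ is {\em stable} if it has no zero with all $\operatorname{Im}z_i>0$. A point $z\in\R^n$ is {\em above the roots} of $p$ if $p(z+v)>0$ for all $v\in[0,\infty)^n$. At such a point we put $\Phi_p^i(z)=\partial_ip(z)/p(z)$. We use the following standard facts.

\begin{enumerate}
\item[(S1)] If $M$ is Hermitian, then $\det(M+\diag z)$ is stable. Products of stable polynomials are stable. Each of the following turns a stable polynomial into a stable or zero one: a substitution $z_i\mapsto\alpha z_j+t$ with $\alpha\ge0$ and $t\in\R$, and an operator $\sum_j\lambda_j\partial_j$ with all $\lambda_j\ge0$. In one variable, stable means real-rooted \cite{BB,Wa}.
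\item[(S2)] If $p$ is stable and $z$ is above its roots, then for all $i,j$ the function $s\mapsto\Phi_p^i(z+se_j)$ is nonnegative, nonincreasing and convex on $[0,\infty)$ \cite[Lemma 5.7]{MSS}.
\item[(S3)] Suppose finitely many polynomials in one variable have the same degree and positive leading coefficients, and that all their convex combinations are real-rooted. If their sum has no root in $[0,\infty)$, then one of them has no root in $[0,\infty)$ \cite[Section 3]{MSS}.
\end{enumerate}

\section{Three lemmas}\label{s:3}

The first lemma is the new ingredient. The other two are versions of the barrier and interlacing arguments of \cite{MSS}. We use them for derivatives of determinants, as was done for paving in \cite{RL,RS}.

\subsection{Averaging over signs}

Let $P$ be an orthogonal projection on $\C^n$. For $y\in\R^n$ define
\begin{equation}\label{e:Z}
Z(y)=\sum_{X\subset\{1,\dots,n\}}\det\big((P+\diag y)_X\big)\,\det\big((1-P+\diag y)_{X^c}\big),
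\end{equation}
where an empty determinant equals $1$. This is a mixed determinant in the sense of \cite{BB}. Differentiating a determinant with respect to a diagonal entry deletes the corresponding row and column. Hence
\begin{equation}\label{e:Z2}
Z(y)=\prod_{i=1}^n(\partial_{a_i}+\partial_{b_i})\,\det(P+\diag a)\det(1-P+\diag b)\Big|_{a=b=y},
\end{equation}
and $Z$ is stable by (S1). It is affine in each variable, and its term of top degree is $2^ny_1\cdots y_n$. For $t>0$ the point $t\one$ is above its roots.

The trivial estimate is $\Phi_Z^i(t\one)\le1/t$. Because the two projections are complementary, a square root can be gained.

\begin{Lemma}\label{l:average}
For all $t>0$ and all $i$,
\[
\Phi_Z^i(t\one)\le\frac1{\sqrt{t(1+t)}}\le\frac1{\sqrt t}.
\]
\end{Lemma}

\begin{proof}
Let $U=2P-1$, a Hermitian unitary matrix. Given $X$, let $D=\diag(d_1,\dots,d_n)$ with $d_j=1$ on $X$ and $d_j=-1$ off $X$, and let $W=UD$. The matrix $W+W^*$ has entries $(d_j+d_k)U_{jk}$, so
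\[
M_D:=P_X\oplus(1-P)_{X^c}=\tfrac14(2+W+W^*).
\]
Thus $Z(y)=\sum_D\det(M_D+\diag y)$, and
\begin{equation}\label{e:der}
\partial_iZ(t\one)=\sum_D\det(M_D+t)\,\big[(M_D+t)^{-1}\big]_{ii}.
\end{equation}
Choose $0<r<1$ with $t=(1-r)^2/(4r)$. Since $W$ is unitary,
\begin{align}
M_D+t&=\frac1{4r}(1+rW)^*(1+rW),\label{e:square}\\
(M_D+t)^{-1}&=\frac{4r}{1-r^2}\Big[(1+rW)^{-1}+(1+rW^*)^{-1}-1\Big].\label{e:poisson}
\end{align}
Let $\Delta=\det(1+rW)$, and let $\Delta_i$ be the minor obtained by deleting row and column $i$, so that $[(1+rW)^{-1}]_{ii}=\Delta_i/\Delta$. Expanding in principal minors gives
\[
\Delta=\sum_Kc_K\prod_{j\in K}d_j,\qquad
\Delta_i=\sum_{K\not\ni i}c_K\prod_{j\in K}d_j,\qquad
c_K=r^{|K|}\det U_K\in\R .
\]
The products $\prod_{j\in K}d_j$ are orthogonal functions of $D$. Therefore
\[
\sum_D\Delta\Delta_i=2^n\sum_{K\not\ni i}c_K^2\le2^n\sum_Kc_K^2=\sum_D\Delta^2 .
\]
By (\ref{e:square}), $\det(M_D+t)=(4r)^{-n}\Delta^2$. Now (\ref{e:der}) and (\ref{e:poisson}) give
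\[
\Phi_Z^i(t\one)=\frac{4r}{1-r^2}\cdot\frac{\sum_D(2\Delta\Delta_i-\Delta^2)}{\sum_D\Delta^2}
\le\frac{4r}{1-r^2}=\frac1{\sqrt{t(1+t)}}.\qedhere
\]
\end{proof}

The lemma is reminiscent of Wegner's bound on the density of states of a random operator \cite{We}, which relies on continuously distributed randomness. Here signs suffice, because the average is weighted by the determinant.

\subsection{Moving the barrier}

\begin{Lemma}\label{l:barrier}
Let $p$ be a stable polynomial in $k$ variables with $\partial_1\cdots\partial_kp\not\equiv0$. Let $z$ be above the roots of $p$, and suppose $\Phi_p^j(z)\le\varphi$ for all $j$, where $\varphi>0$. Then $z-\frac1{2\varphi}\one$ is above the roots of $\partial_1\cdots\partial_kp$.
\end{Lemma}

\begin{proof}
Fix $j$, and put $\delta=1/(2\varphi)$ and $z'=z-\delta e_j$. We show that $z'$ is above the roots of $\partial_jp$ and that $\Phi^i_{\partial_jp}(z')\le\Phi_p^i(z)$ for all $i$. The lemma follows by doing this for $j=1,\dots,k$ in turn.

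Let $v\in[0,\infty)^k$. The polynomial $s\mapsto p(z+v+se_j)$ has only negative roots $-s_l$, and $\sum_l1/s_l=\Phi_p^j(z+v)\le\varphi$ by (S2). So all $s_l\ge2\delta$, and $p(z'+v)>0$. Thus $z'$ is above the roots of $p$. Taking $v=0$ we also get
\begin{equation}\label{e:phi}
\Phi_p^j(z')=\sum_l\frac1{s_l-\delta}\le2\varphi=\frac1\delta .
\end{equation}
If $\Phi_p^j$ vanished at a point $z'+v$, then by (S2) it would vanish on the whole orthant above that point, and $\partial_jp$ would be identically zero. Hence $z'$ is above the roots of $\partial_jp=p\,\Phi_p^j$.

Finally, $\partial_i\Phi_p^j=\partial_j\Phi_p^i\le0$ at $z'$. By (\ref{e:phi}) and convexity,
\[
\Phi^i_{\partial_jp}(z')=\Phi_p^i(z')+\frac{\partial_j\Phi_p^i(z')}{\Phi_p^j(z')}
\le\Phi_p^i(z')+\delta\,\partial_j\Phi_p^i(z')\le\Phi_p^i(z).\qedhere
\]
\end{proof}

\subsection{Selection}

\begin{Lemma}\label{l:select}
Let $M$ be a Hermitian $N\times N$ matrix, and let $L_l=\sum_j\lambda_{lj}\partial_j$ for $1\le l\le k$, with all $\lambda_{lj}\ge0$. Suppose that $q=L_1\cdots L_k\det(M+\diag z)$ satisfies $q(s\one)>0$ for all $s\ge0$. Then there are distinct indices $j_1,\dots,j_k$ with $\lambda_{lj_l}>0$ such that deleting these rows and columns from $M$ leaves a positive definite (possibly empty) matrix.
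\end{Lemma}

\begin{proof}
The derivative $\partial_{j_1}\cdots\partial_{j_k}\det(M+\diag z)$ is zero if two indices coincide, and is a principal minor of order $N-k$ otherwise. So for any choice of nonnegative coefficients, $s\mapsto q(s\one)$ is either zero or of degree $N-k$ with positive leading coefficient. In the second case it is real-rooted by (S1).

Let $q_j$ be obtained by replacing $L_1$ with $\partial_j$, so that $q=\sum_j\lambda_{1j}q_j$. By the previous paragraph, (S3) applies to the nonzero polynomials among the $\lambda_{1j}q_j(s\one)$. Hence there is $j_1$ with $\lambda_{1j_1}>0$ and $q_{j_1}(s\one)>0$ for all $s\ge0$. Treat $L_2,\dots,L_k$ in the same way. We end with a principal submatrix $M'$ such that $\det(M'+s)>0$ for all $s\ge0$, so $M'$ is positive definite.
\end{proof}

\section{Proof of the main results}\label{s:4}

We want to sort the indices into three sets: those kept in the Riesz sequence ($R$), those omitted from the frame ($O$), and the gap ($E$). The argument runs as follows.

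\begin{enumerate}
\item The choice between $R$ and $O$ is summed over exactly, at all indices at once. This produces the polynomial $Z$. There is no room for a loss at this stage, since an empty gap is in general impossible.
\item Placing an index in $E$ corresponds to differentiating $Z$. By Lemmas \ref{l:average} and \ref{l:barrier}, these derivatives move the point $t\one$ down by a multiple of $\sqrt t$. For small $t$ this carries it past the origin.
\item Lemma \ref{l:select} extracts one good partition.
\item Compactness gives the infinite dimensional statement, and a refinement argument lets us impose several conditions on the gap.
\end{enumerate}

\subsection{The finite dimensional case}

\begin{Lemma}[Finite dimensional splitting]\label{l:finite}
Let $0\le G\le1$ be an $n\times n$ matrix. In each of the following two situations there is a partition $\{1,\dots,n\}=R\cup O\cup E$ with
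\[
G_R\ge t,\qquad G_O\le1-t
\]
and with the stated condition on $E$.

(a) The indices are partitioned into blocks of at most $m$ elements, and $t=1/(16m^2)$. The condition is that $E$ meets each block at most once.

(b) $T$ is a Hermitian matrix with zero diagonal and $\norm T\le1$, $0<\eta\le1$, and $t=2^{-14}\eta^8$. The condition is $T_E\ge-\eta$.
\end{Lemma}

\begin{proof}
The matrix $G$ is a corner of the projection
\[
\begin{pmatrix}G&(G-G^2)^{1/2}\\(G-G^2)^{1/2}&1-G\end{pmatrix}.
\]
Make the new indices into singleton blocks, and extend $T$ by zero. All conclusions pass to principal submatrices, so we may assume that $G=P$ is a projection. Let $Z$ be given by (\ref{e:Z}), and write $L_i=\partial_{a_i}+\partial_{b_i}$. By the chain rule, applying $\partial_{y_i}$ to (\ref{e:Z2}) amounts to inserting one more factor $L_i$.

\medskip
{\bf Part (a).} Introduce a variable $z_\beta$ for each block $\beta$, and let $p(z)$ be $Z(y)$ with $y_i=z_\beta$ for $i\in\beta$. Then $p$ is stable, and its term of top degree is $2^n\prod_\beta z_\beta^{|\beta|}$. By Lemma \ref{l:average},
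\[
\Phi_p^\beta(t\one)\le\frac m{\sqrt t}=4m^2 .
\]
By Lemma \ref{l:barrier}, the point $(t-\frac1{8m^2})\one=-t\one$ is above the roots of $\prod_\beta\partial_\beta\,p$.

Apply Lemma \ref{l:select} to $M=(P-t)\oplus(1-P-t)$, with variables $(a,b)$. As operators take $L_i$ for each $i$ and $\sum_{i\in\beta}L_i$ for each $\beta$. The resulting polynomial has the value $(\prod_\beta\partial_\beta\,p)((s-t)\one)>0$ at $s\one$, $s\ge0$, as required.

Each $i$ occurs twice as an index of $M$. The operator $L_i$ deletes one copy, and the operator of each block deletes the remaining copy of exactly one of its elements. Let $R$, $O$ and $E$ consist of those $i$ for which the first copy, the second copy, or neither copy survives. Then $(P-t)_R\oplus(1-P-t)_O$ is positive definite, which proves (a).

\medskip
{\bf Part (b).} Put $u=2/\eta$ and $\alpha=8t/\eta$, and consider the stable polynomial
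\[
p(z)=Z(t\one+\alpha z)\,\det(T+u+\diag z).
\]
Its term of top degree is $(2\alpha)^n\prod_iz_i^2$, and $0$ is above its roots. Since $(T+u)^{-1}\le(u-T)/(u^2-1)$ and $T_{ii}=0$, Lemma \ref{l:average} gives
\[
\Phi_p^i(0)\le\varphi:=\frac{u}{u^2-1}+\frac\alpha{\sqrt t}=\frac1{u-\eta/2}+\frac{\eta^3}{16}.
\]
From $1/(x+x')\ge1/x-x'/x^2$ we get
\begin{equation}\label{e:par}
\frac1\varphi\ge u-\frac\eta2-\frac{\eta^3}{16}u^2=u-\frac{3\eta}4=u-\eta+\frac{2t}\alpha .
\end{equation}
Now let
\[
q(y,w)=\prod_{i=1}^n(\alpha\partial_{y_i}+\partial_{w_i})\big[Z(y)\det(T+\diag w)\big].
\]
Then $\partial_1\cdots\partial_np(z)=q(t\one+\alpha z,u\one+z)$. By Lemma \ref{l:barrier}, this is positive when all $z_i\ge-1/(2\varphi)$.

The operator $\alpha\partial_y+\partial_w$ sends $c_0+c_1y+c_2w+c_3yw$ to $\alpha c_1+c_2+c_3(y+\alpha w)$. Hence $q$ depends only on the numbers $y_i+\alpha w_i$. It follows that $q(y,w)>0$ whenever
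\[
y_i+\alpha w_i\ge t+\alpha u-\frac\alpha\varphi\qquad\text{for all }i.
\]
By (\ref{e:par}) the right side is at most $-t+\alpha\eta$. So $q((s-t)\one,(s+\eta)\one)>0$ for all $s\ge0$.

This is the hypothesis of Lemma \ref{l:select} for $M=(P-t)\oplus(1-P-t)\oplus(T+\eta)$, with variables $(a,b,w)$ and the $2n$ operators $L_i$ and $\alpha L_i+\partial_{w_i}$. Exactly one of the three copies of each $i$ survives. Put $i$ in $R$, $O$ or $E$ according to whether it is the first, second or third. Then $(P-t)_R\oplus(1-P-t)_O\oplus(T+\eta)_E$ is positive definite.
\end{proof}

\subsection{Generalizing}

\begin{Lemma}\label{l:infinite}
Let $\fc$ be a frame with lower bound $A$. Let a partition of $I$ into blocks, or an operator $T$ on $\ell^2(I)$, be given as in Lemma \ref{l:finite}(a) or (b), with the corresponding $t$. Then $\fc$ has a bracket with bound $tA$ whose gap satisfies the corresponding condition.
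\end{Lemma}

\begin{proof}
Assume first that $\fc$ is Parseval, so that its Gram matrix satisfies $0\le G\le1$. The partitions $I=R\cup O\cup E$ form the compact space $\{1,2,3\}^I$. For a finite $X\subset I$, consider those whose restriction to $X$ satisfies the conclusion of Lemma \ref{l:finite} for $G_X$. They form a nonempty closed set, which decreases as $X$ increases. So some partition works for every $X$. Its set $E$ satisfies the required condition, $G_R\ge t$, and $\norm{G_O}\le1-t$. Hence $\fc[R]$ has lower Riesz bound $t$, and $S_{R\cup E}=1-S_O\ge t$.

In general, apply this to the Parseval frame $\{S_I^{-1/2}f_i\}$. Mapping back by $S_I^{1/2}$ multiplies both lower bounds by at least $A$.
\end{proof}

Case (a) of Lemma \ref{l:infinite} is Theorem \ref{t:main}. To combine several conditions we need to work inside a given gap.

\begin{Lemma}\label{l:extend}
Let $\fc$ have Bessel bound $B$, and let $0<a,b\le B$. Suppose $\fc[R]$ is a Riesz sequence with lower bound $a$. Let $\pi$ be the projection onto the orthogonal complement $H'$ of its span, and let $X\subset I\setminus R$.

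(a) If $\{\pi f_i\}_{i\in X}$ is a Riesz sequence with lower bound $b$, then $\fc[R\cup X]$ is a Riesz sequence with lower bound $ab/(3B)$.

(b) If $\{\pi f_i\}_{i\in X}$ is a frame for $H'$ with lower bound $b$, then $\fc[R\cup X]$ is a frame for $H$ with lower bound $ab/(3B)$.
\end{Lemma}

\begin{proof}
By scaling we may take $B=1$.

(a) Let $h=\sum_{i\in R}c_if_i+\sum_{i\in X}c'_if_i$. Then $\sqrt b\norm{c'}\le\norm{\pi h}$ and $\sqrt a\norm c\le\norm{h-\pi h}+\norm{c'}$. Hence
\[
ab(\norm c^2+\norm{c'}^2)\le(\norm{h-\pi h}+\norm{\pi h})^2+\norm{\pi h}^2\le3\norm h^2 .
\]

(b) For $h\in H$, let $\sigma$ and $\sigma'$ be the $\ell^2$ norms of $(\ip h{f_i})$ over $R$ and over $X$. Then $\sqrt a\norm{h-\pi h}\le\sigma$ and $\sqrt b\norm{\pi h}\le\sigma'+\norm{h-\pi h}$. Hence $ab\norm h^2\le\sigma^2+(\sigma+\sigma')^2\le3(\sigma^2+\sigma'^2)$.
\end{proof}

Suppose $(R,J)$ is a bracket with bound $a$ and gap $E$. Then $\{\pi f_i\}_{i\in E}$ is a frame for $H'$ with bounds $a$ and $B$, because the vectors of $H'$ are orthogonal to $\fc[R]$. If $(R',J')$ is a bracket in this frame with bound $b\le B$, then by Lemma \ref{l:extend}, $(R\cup R',R\cup J')$ is a bracket in $\fc$ with bound $ab/(3B)$. Its gap is $J'\setminus R'\subset E$. We call it a {\em refinement} of $(R,J)$.

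\begin{Theorem}\label{t:general}
Let $\fc$ be a frame with bounds $A,B$, and let $I$ be partitioned into blocks of at most $m$ elements. Let $T_1,\dots,T_k$ be self-adjoint operators on $\ell^2(I)$ with zero diagonal and norm at most $C$, and let $\eta>0$. Then $\fc$ has a bracket whose gap $E$ meets each block at most once and satisfies
\[
\norm{(T_l)_E}\le\eta\qquad(1\le l\le k).
\]
The bracket has bound $c/m^2$, where $c>0$ depends only on $A,B,C,k$ and $\eta$.
\end{Theorem}

\begin{proof}
We may assume $C\ge\eta$. Start with the bracket $(\emptyset,I)$ and refine it $2k$ times. Use case (b) of Lemma \ref{l:infinite}, with $\eta/C$ in place of $\eta$, for the compression of each of the operators $\pm T_l/C$ to the current gap. The gaps decrease, so an inequality that has been achieved persists. We obtain a bracket with $-\eta\le(T_l)_E\le\eta$ for all $l$, and with a bound $a$ depending only on $A,B,C,k,\eta$. One more refinement, by case (a), gives the block condition with bound $a^2/(48Bm^2)$.
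\end{proof}

Vectors of small norm are handled by a known reduction, which we include for completeness. It applies to discrete frames by taking counting measure.

\begin{Lemma}\label{l:normal}
Let $\{g_x\}_{x\in X}$ be a continuous frame over $(X,\mu)$ with bounds $A,B$. There is a countable set $\Lambda\subset X$ such that $\{g_x/\norm{g_x}\}_{x\in\Lambda}$ is a frame with bounds depending only on $B/A$.
\end{Lemma}

\begin{proof}
Discard the zero vectors, let $S$ be the frame operator, and put $v_x=S^{-1/2}g_x$. The unit vectors $v_x/\norm{v_x}$ form a continuous Parseval frame for the measure $\norm{v_x}^2d\mu(x)$. Apply (F3). No point is sampled more than $B_0$ times, so the set $\Lambda$ of sampled points gives a frame with bounds $A_0/B_0$ and $B_0$. The vector $g_x/\norm{g_x}$ equals $S^{1/2}v_x/\norm{v_x}$ times a scalar between $B^{-1/2}$ and $A^{-1/2}$, and the claim follows.
\end{proof}

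\begin{proof}[Proof of Theorem \ref{t:two}]
By Lemma \ref{l:normal} there is $\Lambda\subset I$ such that $\{u_i\}_{i\in\Lambda}$ is a frame with bounds depending only on $B/A$. If $G$ is its Gram matrix, then $G-1$ has zero diagonal. Apply Theorem \ref{t:general} to this frame with $m=k=1$ and $T_1=G-1$. We get a bracket $(R,R\cup E)$ with $1-\eta\le G_E\le1+\eta$, which is the second assertion. If the norms $\norm{f_i}$ are bounded below, replacing $u_i$ by $f_i$ preserves frames and Riesz sequences. This gives the first assertion.
\end{proof}

\subsection{Sharpness}

\begin{Proposition}\label{p:sharp}
For every $m\ge4$ there is a frame with bounds $1/6$ and $6$, partitioned into blocks of size $m$, with the following property. If the gap of a bracket $(R,J)$ meets each block at most once, then the lower Riesz bound of $\fc[R]$ and the lower frame bound of $\fc[J]$ are both at most $4/m^2$.
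\end{Proposition}

\begin{proof}
We use standard facts on Gaussian matrices; see \cite{DS}. Let $\eps=2/m$, let $N$ be a large multiple of $m$, and let $\Gamma$ be an $N\times2N$ matrix with independent standard Gaussian entries. Let $\fc$ consist of the columns of $N^{-1/2}\Gamma$, divided into blocks in any way. The extreme singular values tend to $\sqrt2\pm1$ in probability. So $\fc$ has bounds $1/6$ and $6$ with probability tending to one.

For a set $K$ of $(1+\eps)N$ or $(1-\eps)N$ columns, put
\[
\psi_K=\frac1N\sum_l\max(\eps-\sigma_l,0),
\]
where $\sigma_l$ are the $\min(N,|K|)$ singular values of that submatrix of $N^{-1/2}\Gamma$. By the Marchenko--Pastur law, the support of their limiting distribution begins at $|\sqrt{1\pm\eps}-1|<\eps$. So for large $N$ the mean of $\psi_K$ is at least some $c(\eps)>0$. By Mirsky's inequality, $\psi_K$ is a $1/N$-Lipschitz function of $\Gamma$ in the Hilbert--Schmidt norm. Gaussian concentration shows that $\psi_K=0$ has probability at most $\exp(-c(\eps)^2N^2/2)$. There are at most $4^N$ sets $K$. Hence we can fix $\Gamma$ so that $\fc$ has the stated bounds and every one of these submatrices has a singular value below $\eps$.

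For a bracket as in the statement, $|R|\le N\le|J|$ and $|J\setminus R|\le\eps N$. So $R$ contains a set of size $(1-\eps)N$, and $J$ is contained in a set of size $(1+\eps)N$. Both lower bounds are therefore at most $\eps^2$.
\end{proof}

\section{Application to Gabor systems, wavelets and exponentials}\label{s:5}

A metric space has {\em bounded geometry} if, for each $L$, its balls of radius $L$ have uniformly bounded cardinality. A subset is {\em $L$-separated} if its distinct points are at distance at least $L$. In the next theorem, the metric need not be related to the frame, and the balls may grow exponentially.

\begin{Theorem}\label{t:metric}
Let $\fc$ be a frame with norms bounded below, indexed by a metric space of bounded geometry. For every $L>0$, $\fc$ has a bracket whose gap $E$ is $L$-separated and such that $\fc[E]$ is a Riesz sequence.
\end{Theorem}

\begin{proof}
Let $T_1$ be the adjacency matrix of the graph which joins distinct points at distance less than $L$. It is bounded, since the degrees are bounded. Let $1+T_2$ be the Gram matrix of the normalized vectors. Apply Theorem \ref{t:general} with $\eta=1/2$. Every entry of $(T_1)_E$ is at most $1/2$, and hence is zero. Also $(1+T_2)_E\ge1/2$.
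\end{proof}

For $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$, let $\gc(g;\Lambda)$ be the Gabor system of the functions $e^{2\pi i\omega\cdot t}g(t-x)$, $(x,\omega)\in\Lambda$. We give $\R^{2d}$ the supremum norm and write $D^\pm$ for the Beurling densities. By the density theorem \cite{CDH,He}, a Gabor frame has $1\le D^-(\Lambda)\le D^+(\Lambda)<\infty$, and a Gabor Riesz sequence has $D^+(\Lambda)\le1$.

\begin{Corollary}\label{c:gabor}
Let $\gc(g;\Lambda)$ be a frame for $L^2(\R^d)$, and let $L>0$. There are disjoint sets $R,E\subset\Lambda$ such that $\gc(g;R)$ and $\gc(g;E)$ are Riesz sequences, their union is a frame, and $E$ is $L$-separated. In particular,
\[
1-L^{-2d}\le D^-(R)\le D^+(R\cup E)\le1+L^{-2d}.
\]
\end{Corollary}

\begin{proof}
Since $D^+(\Lambda)<\infty$, the set $\Lambda$ has bounded geometry, and Theorem \ref{t:metric} applies. We have $D^+(E)\le L^{-2d}$. The estimates now follow from the density theorem and the inequalities $D^+(R\cup E)\le D^+(R)+D^+(E)$ and $D^-(R\cup E)\le D^-(R)+D^+(E)$.
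\end{proof}

The density estimates recover \cite[Theorem 1.2]{BCL} and the Gabor theorems of \cite{BV1,BV2}. Theorem \ref{t:metric} also applies where the method of counting in large balls is not available. The points $(2^{-j}k,2^{-j})$, $j,k\in\Z$, form a set of bounded geometry in the hyperbolic upper half plane, so we obtain the following.

\begin{Corollary}
Every wavelet frame $\{2^{j/2}\psi(2^jt-k)\}_{j,k\in\Z}$ for $L^2(\R)$ contains, for every $L$, a subframe which becomes a Riesz sequence after the removal of a set that is $L$-separated in the hyperbolic metric.
\end{Corollary}

In a reproducing kernel Hilbert space, a set is called {\em sampling} if its normalized kernels form a frame, and {\em interpolating} if they form a Riesz sequence.

\begin{Corollary}
Every separable reproducing kernel Hilbert space which is a closed subspace of some $L^2(X,\mu)$ has a sampling set that is the union of two interpolating sets, with absolute bounds. In particular, for every $\Omega\subset\R^d$ of finite positive measure, $L^2(\Omega)$ has a frame of exponentials which is the union of two Riesz sequences. All its bounds lie between two absolute multiples of $|\Omega|$.
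\end{Corollary}

\begin{proof}
The reproducing kernels form a continuous Parseval frame, as do the exponentials in $L^2(\Omega)$. Apply Lemma \ref{l:normal} and then Theorem \ref{t:two}.
\end{proof}

Here again one Riesz sequence is not enough, since there are sets with no Riesz basis of exponentials \cite{KNO,OC}.

\section{Additive redundancy and the proof of Theorem \ref{t:class}}\label{s:6}

We need a form of Theorem \ref{t:main} in which no blocks appear.

\begin{Corollary}\label{c:disjoint}
For every $m$, a frame with lower bound $A$ has $m$ brackets with bound $A/(16m^2)$ whose gaps are pairwise disjoint.
\end{Corollary}

\begin{proof}
Place one copy of the frame in each summand of $H^m$. This gives a frame with lower bound $A$, indexed by $I\times\{1,\dots,m\}$. Apply Theorem \ref{t:main} with the blocks $\{i\}\times\{1,\dots,m\}$, and restrict the bracket to each summand.
\end{proof}

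\begin{proof}[Proof of Theorem \ref{t:class}]
1. Since $\rho$ is nonnegative and additive, one of the brackets in Corollary \ref{c:disjoint} has a gap $E$ with $\rho(\fc[E])\le\rho(\fc)/m$. For this bracket $\rho(\fc[R])\le1\le\rho(\fc[J])$, and the two outer terms differ by $\rho(\fc[E])$.

2. If a union of $k$ Riesz sequences contains $k+1$ disjoint frames, its redundancy would be at most $k$ and at least $k+1$. So the condition is necessary.

The converse is a Hahn--Banach argument, modelled on Tarski's alternative between invariant measures and paradoxical decompositions \cite{Wg}. For $\fc\in\cc$, let $\chi_\fc(h)$ be the number of times $h\in H$ occurs in $\fc$. Let $V$ be the real span of these functions. For $\phi\in V$ put
\[
\nu(\phi)=\inf\Big\{\sum_ra_r-\sum_sb_s\ :\ \phi+\sum_sb_s\chi_{\fc_s}\le\sum_ra_r\chi_{\gc_r}\Big\}.
\]
Here the sums are finite, $a_r,b_s\ge0$, the $\fc_s\in\cc$ are frames, and the $\gc_r\in\cc$ are Riesz sequences. By (F1), $\nu(\phi)<\infty$.

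We claim that $\nu(0)=0$. Otherwise $\sum b_s\chi_{\fc_s}\le\sum a_r\chi_{\gc_r}$ with $\sum a_r<\sum b_s$. Increase the $a_r$ and decrease the $b_s$ slightly to rational numbers, and clear denominators. Then a union of $k=\sum a_r$ Riesz sequences contains $\sum b_s\ge k+1$ disjoint frames, contrary to the assumption.

Adding admissible inequalities for $\phi$ and for $-\phi$ now shows that $\nu(\phi)>-\infty$. So $\nu$ is a finite sublinear functional, and there is a linear functional $\lambda\le\nu$ on $V$. The function $\rho(\fc)=\lambda(\chi_\fc)$ is additive. It is nonnegative because $\nu(-\chi_\fc)\le0$. It satisfies $P_2$ because $\nu(-\chi_\fc)\le-1$ for a frame, and $P_3$ because $\nu(\chi_\fc)\le1$ for a Riesz sequence. By part 1 it satisfies $P_1$.
\end{proof}

\begin{Example}\label{e:paradox}
Let $\{\psi_Q\}$ be an orthonormal wavelet basis of $L^2(\R)$, indexed by the dyadic intervals. Let $\sigma(Q)$ be the parent of $Q$ if $Q$ is a left half, and the grandparent of $Q$ if $Q$ is a right half. Each interval has three preimages under $\sigma$, so the operator $\psi_Q\mapsto\psi_{\sigma(Q)}$ has norm $\sqrt3<2$. Hence the functions $\phi_Q=\psi_Q+\frac12\psi_{\sigma(Q)}$ form a Riesz basis.

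For $b=0,1,2$, let ${\mathcal D}_b$ be the set of intervals of length $2^j$ with $j\equiv b\pmod 3$. The map $\sigma$ sends ${\mathcal D}_b$ onto its complement, and $\psi_{\sigma(Q)}=2(\phi_Q-\psi_Q)$. So $\{\psi_Q,\phi_Q:Q\in{\mathcal D}_b\}$ is a frame for $L^2(\R)$. Thus a union of two Riesz bases splits into three frames. No function on all frames satisfies $P_2$--$P_4$, even if $P_3$ is required only for Riesz bases.
\end{Example}

\section{Consequences for the redundancy function}\label{s:7}

It remains to prove Theorem \ref{t:BL}. The numbers $\ip{f_i}{\tilde f_i}$ in (\ref{e:red}) are the diagonal entries of the projection of $\ell^2(I)$ onto the orthogonal complement of the space of linear relations among the $f_i$. Therefore
\begin{equation}\label{e:lev}
1-\ip{f_i}{\tilde f_i}=\max\Big\{|c_i|^2\ :\ \norm c\le1,\ \sum_jc_jf_j=0\Big\}.
\end{equation}
We enumerate $I$ so that every $I_n$ is an initial segment. A {\em run} of length $m$ is one of the sets $\{km+1,\dots,km+m\}$, $k\ge0$.

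\begin{proof}[Proof of part 1]
By Lemma \ref{l:normal}, after passing to a subset and rescaling, we may assume that all $f_i$ are unit vectors. By (F2) there are $r$ and a set $R_0$ meeting every run of length $r$ such that $\fc[R_0]$ is a Riesz sequence. Refine the bracket $(R_0,I)$ by Theorem \ref{t:main}, with the blocks cut out by the runs of length $m$. We get a bracket $(R,J)$ with some bound $a$ and with gap $E$, such that
\[
\limsup_n\frac{|E\cap I_n|}{|R\cap I_n|}\le\frac rm .
\]
Put $w_i=1$ on $R$ and $w_i=\theta>0$ on $E$. If $\sum_{j\in J}c_jw_jf_j=0$ and $\norm c\le1$, then
\[
a\sum_{i\in R}|c_i|^2\le\Big\|\theta\sum_{j\in E}c_jf_j\Big\|^2\le\theta^2B .
\]
By (\ref{e:lev}), each $i\in R$ contributes at least $1-\theta^2B/a$ to the sum in (\ref{e:red}) for the rescaled frame. For small $\theta$ its redundancy is therefore at most $(1+r/m)/(1-\theta^2B/a)$. Choose first $m$ large and then $\theta$ small.
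\end{proof}

\begin{proof}[Proof of part 2]
We use a trace, as is done for non-expansive frames in \cite{BL}. Let $\Pi_n=1_{I_n}$, and let $\ac$ be the set of bounded operators $Y$ on $\ell^2(I)$ with $\norm{Y\Pi_n-\Pi_nY}_{HS}^2=o(|I_n|)$. This is a unital $C^*$-algebra. It contains the diagonal operators, and by (\ref{e:folner}) it contains the Gram matrix $G$. The state $\tau(Y)=\lim_{n\to p}\tr(\Pi_nY)/|I_n|$ is a trace on $\ac$, because
\[
\tr(\Pi_nYY')-\tr(\Pi_nY'Y)=\tr\big(\Pi_nY(1-\Pi_n)Y'\Pi_n\big)-\tr\big(\Pi_nY'(1-\Pi_n)Y\Pi_n\big)
\]
is $o(|I_n|)$ by the Cauchy--Schwarz inequality.

Let $(R,J)$ be given by Theorem \ref{t:main} for the runs of length $m$. Its gap satisfies $\tau(1_E)\le1/m$. For $X=R,J,I$ put $V_X=G^{1/2}1_X\in\ac$. The map $\sum c_if_i\mapsto G^{1/2}c$ is an isometry defined on $H$. So these three operators have closed range, and $\ran V_R\subset\ran V_J=\ran V_I$. Because the range is closed, the partial isometry $W_X$ in the polar decomposition of $V_X$ belongs to $\ac$.

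The diagonal of $W_X^*W_X$ vanishes off $X$. On $X$ it consists of the numbers $\ip{f_i}{\tilde f_i}$ computed for $\fc[X]$. In particular $W_R^*W_R=1_R$. Since $W_XW_X^*$ is the projection onto $\ran V_X$, the trace property gives
\[
\tau(1_R)\le\tau(W_J^*W_J)=\tau(W_I^*W_I)\ge\kappa:=\inf_i\norm{f_i}^2/B .
\]
Hence, for every $p$,
\[
\rc(p;\fc[J])=\frac{\tau(1_R)+\tau(1_E)}{\tau(W_J^*W_J)}\le1+\frac1{\kappa m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 3]
Fix $0<\theta\le1$. Let $H$ have an orthonormal basis consisting of vectors $z_k$ and $e_{kjl}$, where $k\ge1$ and $1\le j,l\le k$. Put
\[
v_{kj}=k^{-1/2}\sum_{l=1}^ke_{kjl},\qquad h_{kj}=\theta v_{kj}+k^{-1/2}z_k .
\]
Let $\fc$ consist of all $e_{kjl}$ and all $h_{kj}$. It has Bessel bound $3$ and norms at least $\theta$. It is a frame by Lemma \ref{l:extend}(b), since the $e_{kjl}$ are orthonormal and the projections of the $h_{kj}$ onto their orthogonal complement form a Parseval frame. Let $I_n$ index the $h_{kj}$ with $k\le n$ and the $e_{kjl}$ with $k^3\le n$. There are at most $n$ vectors of the second kind.

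Let $\fc[J]$ be a subframe with lower bound $a$. Testing the frame inequality on $e_{kjl}$ shows that this vector is retained whenever $k>1/a$. Testing it on $z_k$ shows that the number $n_k$ of retained vectors $h_{kj}$ is at least $ak$. In particular $|J\cap I_n|\ge an^2/2$.

Fix $k>1/a$. The vector $h_{kj}-\theta v_{kj}$ does not depend on $j$. So any scalars $\gamma_j$ with sum zero, indexed by the retained $j$, give a linear relation $\sum_j\gamma_j(h_{kj}-\theta v_{kj})=0$ in $\fc[J]$. Its coefficient vector has squared norm $(1+\theta^2)\norm\gamma^2$. Take for $\gamma$ a coordinate vector minus its mean. Then (\ref{e:lev}), applied to $\fc[J]$, shows that every retained $h_{kj}$ satisfies
\[
\ip{h_{kj}}{\tilde h_{kj}}\le1-\frac{1-1/n_k}{1+\theta^2}\le\frac{\theta^2}{1+\theta^2}+\frac1{n_k}.
\]
The sum in (\ref{e:red}) for $\fc[J]$ is therefore at most $\frac{\theta^2}{1+\theta^2}|J\cap I_n|+O(n)$. Hence $\rc(p;\fc[J])\ge1+\theta^{-2}$ for all $p$, and it remains to choose $\theta$ small.
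\end{proof}

\end{document}
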